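# A Free Resolution Behind the Monopole Formula for All Unitary Quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen recently matched the monopole formula of $T_\rho(SU(N))$ with quiver Yangian generators and Casimir relations, using the fact that this Coulomb branch is a complete intersection. We treat every unitary quiver, with arbitrary ranks and flavors, and account for the generators, the relations and all higher syzygies. We construct a free resolution of the Coulomb branch algebra over a polynomial ring whose generators are counted by Kac polynomials. The terms of the resolution are counted by the cohomology of pairs of Nakajima quiver varieties, and the monopole formula is its Euler characteristic. For good $ADE$ quivers we bound the degrees and numbers of minimal syzygies, and we resolve the truncated shifted Yangian over the shifted Yangian.

## 1 Introduction

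The Coulomb branch of a 3D $\mathcal N=4$ gauge theory is an affine variety whose coordinate ring $\mathcal A$ is spanned by dressed monopole operators [4, 5]. The monopole formula [2] counts these operators. It does not say which of them generate $\mathcal A$, or what relations they satisfy.

For the good linear quivers $T_\rho(SU(N))$ the formula is a finite product [3]. Building on the quiver Yangian proposal of [7], Chen [1] matched its denominator with "boundary-adapted" Yangian generators and its numerator with classical Casimir relations. The argument depends on the Coulomb branch being a complete intersection, and the extension to trees is left open in [1]. In general there are nontrivial relations among the relations, so the numerator has to be replaced by the Euler characteristic of a resolution.

Much is known about generators. Minuscule monopole operators generate $\mathcal A$ for every quiver [8]. Jindal and Neguţ [10] constructed a surjection onto the quantized algebra from a shifted double of the loop-nilpotent cohomological Hall algebra (CoHA). Muthiah and Weekes [9] constructed the large-rank limit of the zastava algebra, which is the part with non-negative magnetic charges. They expressed its Hilbert series through Kac polynomials and found generators for the kernel of its map to finite rank. Relations are more delicate: outside type $A$, the natural equations for affine Schubert varieties can define non-reduced schemes [11]. To our knowledge, the higher syzygies have not been described for general quivers.

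In this paper we construct a full resolution. Let $Q$ be a finite quiver with vertex set $I$ and $q_{ij}$ arrows $i\to j$, with loops and multiple arrows allowed. Let $v,w\in\mathbb N^I$ be the gauge ranks and the numbers of flavors. Put
$$C_{ij}=2\delta_{ij}-q_{ij}-q_{ji},\qquad (n,n')=n\cdot Cn',\qquad \mu=w-Cv .$$
We write $|k|=\sum_i k_i$ and $(t)_k=\prod_i\prod_{r=1}^{k_i}(1-t^r)$.

Besides its $R$-charge $\Delta(m)$ and topological charge $J(m)$, a magnetic charge $m$ has a *height* $h(m)=\sum_a|m_a|$. Characters record these three quantities by $t$, $z$ and $s$. The refined monopole formula is
$$H(t,z,s)=\sum_{m\ \mathrm{dominant}} s^{h(m)}z^{J(m)}t^{\Delta(m)}P(t;m),\tag{1.1}$$
where $P(t;m)$ is the usual dressing factor. It is a power series in $s$ for every theory. For good or ugly theories, $s=1$ gives the formula of [2].

Let $\mathsf a_\alpha(q)$ be the Kac polynomials of $Q$. Let $\mathfrak M(n,k)$ be the smooth Nakajima quiver variety with dimension vector $n$ and framing $k$. If non-empty, it has dimension $2d(n,k)=2k\cdot n-(n,n)$. Set
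$$\mathcal P_k(\xi)=\sum_{n\in\mathbb N^I}\xi^n\,t^{-d(n,k)}\sum_j b_{2j}\big(\mathfrak M(n,k)\big)t^j,\qquad \xi_i^\pm=s\,z_i^{\pm1}t^{\mu_i/2}.$$

**Theorem.** *For all $Q,v,w$ there are a polynomial ring $S=\operatorname{Sym}U$, a ring homomorphism $\phi:S\to\mathcal A$ and an exact sequence of $S$-modules*
$$\cdots\to S\otimes E^{(2)}\to S\otimes E^{(1)}\to S\xrightarrow{\ \phi\ }\mathcal A\to0,\qquad E^{(p)}=\bigoplus_{k\in\mathbb N^I,\ |k|=p}E_k .\tag{1.2}$$
*The maps preserve both charges and do not raise the height. The characters are*
$$\operatorname{ch}U=\frac{t}{1-t}\Big[|I|+\sum_{\alpha>0}\mathsf a_\alpha(t^{-1})\big((\xi^+)^\alpha+(\xi^-)^\alpha\big)\Big],\tag{1.3}$$
$$\operatorname{ch}E_k=\frac{t^{\,k\cdot v+\frac12\sum_ik_i(k_i+1)}}{(t)_k}\,\mathcal P_k(\xi^+)\,\mathcal P_k(\xi^-).\tag{1.4}$$
*The monopole formula is the Euler characteristic of (1.2):*
$$H(t,z,s)=\operatorname{PE}[\operatorname{ch}U]\sum_{k\in\mathbb N^I}(-1)^{|k|}\operatorname{ch}E_k .\tag{1.5}$$

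Thus $U$ supplies the generators, $E^{(1)}$ the relations and $E^{(p)}$ the higher syzygies. The ranks and flavors enter their characters only through degree shifts.

Three qualifications apply. The resolution is not minimal in general. Its differential is explicit at top order in the height, and the lower terms are constructed recursively. Finally, (1.5) is an identity of series in $s$, and in general one may set $s=1$ only after summing over $k$.

As a numerical identity, (1.5) can also be obtained from Euler's $q$-exponential identity and the formulas of Hua [12] and Hausel [13]. The main result is the exact sequence. The identity has the form of a giant graviton expansion [16, 17]. The idea that such expansions come from free resolutions is due to Lee [18], and a conjectural BRST version for matrix invariants appears in [19].

Section 2 reviews the results we use. Section 3 constructs $S$. Section 4 constructs the resolution, derives consequences for Dynkin quivers and gives examples. Section 5 discusses open problems, and appendix A proves a standard lifting lemma.

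## 2 Review

### 2.1 Coulomb branch algebras and the monopole basis

The gauge group is $\prod_iGL(v_i)$, with Weyl group $W$. The matter representation is $\bigoplus_{i\to j}\operatorname{Hom}(\mathbb C^{v_i},\mathbb C^{v_j})\oplus\bigoplus_i(\mathbb C^{v_i})^{w_i}$. We work with zero masses and $\hbar=0$ until section 4.4.

Let $[v]$ be the set of indices $a=(i,r)$ with $1\le r\le v_i$, and call $i$ the *color* of $a$. The vector-multiplet scalars are $x_a$, of degree ($R$-charge) one. For $m\in\mathbb Z^{[v]}$, the entry $J(m)_i$ is the sum of the $m_a$ of color $i$. We put $\|m\|^2=\sum_am_a^2$. For a set of indices $B$, we write $1_B$ for its indicator function and $J(B)=J(1_B)$.

We use the following result of [5, §§2, 5, 6]; see also [6, App. A]. Localization embeds $\mathcal A$ in the $W$-invariants of $\mathbb D=\mathbb C(x)[u_a^{\pm1}]$. For each dominant $m$ there is a linear map $V_m:\mathbb C[x]^{W_m}\to\mathcal A$ with
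$$V_m(f)=\sum_{\sigma\in W/W_m}\sigma(f\,e_mu^m)+\text{lower terms},\qquad e_m=\frac{\prod_\chi\chi^{\max(0,-\chi(m))}}{\prod_\alpha\alpha^{\max(0,\alpha(m))}} .\tag{2.1}$$
Here $\chi$ runs over the matter weights and $\alpha$ over all roots of the gauge group. Lower terms involve only $u^{m'}$ with $m'$ conjugate to a dominant charge strictly below $m$. The operator $V_m(f)$ has degree $\Delta(m)+\deg f$ and topological charge $J(m)$, and $\mathcal A=\bigoplus_m\operatorname{im}V_m$.

We rewrite (2.1) in a form that does not depend on the ranks. For distinct indices $a,b$ of colors $i,j$, put
$$\zeta(a,b)=(x_a-x_b)^{\delta_{ij}}(x_b-x_a)^{-q_{ij}},\qquad \kappa_B=\prod_{a,b\in B,\ a\ne b}\zeta(a,b),$$
$$\eta_a^+=u_a\prod_{b\ne a}\zeta(a,b)^{-1},\qquad \eta_a^-=u_a^{-1}x_a^{w_i}\prod_{b\neq a}\zeta(b,a)^{-1}.$$
For $\nu\ge0$ let $B_j(\nu)=\{a:\nu_a\ge j\}$ and $\kappa_\nu=\prod_{j\geq1}\kappa_{B_j(\nu)}$. Splitting $m=m^+-m^-$ into its positive and negative parts, put $\kappa_m=\kappa_{m^+}\kappa_{m^-}$ and $\eta^m=(\eta^+)^{m^+}(\eta^-)^{m^-}$. Then
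$$e_mu^m=\kappa_m\eta^m,\qquad \deg\eta_a^\pm=\tfrac12(\mu_i+C_{ii}).\tag{2.2}$$
For $m=\pm1_B$ this is a direct substitution. A general $m$ is the sum of the charges $\pm1_{B_j(m^\pm)}$. No weight or root takes opposite signs on two of these summands, so $e_m$ is the product of their factors and $\Delta(m)$ is the sum of their $R$-charges.

A lower charge $m'$ in (2.1) lies in the convex hull of $Wm$ and is not a vertex of it. Hence $\|m'\|<\|m\|$ and $h(m')\le h(m)$. This gives a rule for reading off leading terms.

**(L)** *Let $X=\sum_mV_m(f_m)$ and let $m$ be dominant. If no $m''$ with $f_{m''}\neq0$ has both $\|m''\|>\|m\|$ and $h(m'')\ge h(m)$, then the coefficient of $\eta^m$ in $X$ is $f_m\kappa_m$.*

Filter $\mathbb D$ and $\mathcal A$ by the largest height of a monomial that occurs. The associated graded rings are
$$\bar{\mathcal A}\subset\bar{\mathbb D}=\mathbb C(x)[\eta^+,\eta^-]/(\eta_a^+\eta_a^-:a\in[v]).$$
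By (L), the elements of $\mathcal A$ of height at most $h$ are spanned by the $V_m(f)$ with $h(m)\le h$. Therefore $\operatorname{ch}\bar{\mathcal A}=H(t,z,s)$.

Filter $\bar{\mathcal A}$ further by the condition that only monomials with $\|m\|^2\le R$ occur. We call this the *norm filtration*. By (L) again, dividing the coefficient of $\eta^m$ by $\kappa_m$ gives
$$\operatorname{gr}_R\bar{\mathcal A}\cong\bigoplus_{m\ \mathrm{dominant},\ \|m\|^2=R}\mathbb C[x]^{W_m}.\tag{2.3}$$

### 2.2 The formulas of Hua and Hausel

For an $I$-tuple of partitions $\lambda$, let $\lambda'_j\in\mathbb N^I$ list the lengths of the $j$-th columns. Define
$$\mathcal H_k(\xi)=\sum_\lambda\xi^{\sum_j\lambda_j'}\ \frac{t^{\frac12\sum_j(\lambda'_j,\lambda'_j)-k\cdot\lambda'_1}}{\prod_j(t)_{\lambda'_j-\lambda'_{j+1}}}.$$
The formulas of Hua [12] and Hausel [13, Theorem 5] hold for all quivers. Written with $q=t^{-1}$, they state that
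$$\mathcal H_0(\xi)=\operatorname{PE}\Big[\frac t{1-t}\sum_{\alpha>0}\mathsf a_\alpha(t^{-1})\xi^\alpha\Big],\qquad \mathcal H_k(\xi)=\mathcal H_0(\xi)\,\mathcal P_k(\xi).\tag{2.4}$$

## 3 Rank-independent generators

### 3.1 The stable monopole algebra

Now allow infinitely many indices of each color. Consider formal sums $F=\sum_\nu F_\nu\eta^\nu$ over finitely supported $\nu\ge0$ of bounded height. We require that $F_\nu$ be a rational function of the $x_a$ with $\nu_a>0$, and that $F$ be invariant under color-preserving permutations. These sums form a commutative ring. An element is determined by its coefficients $F_\lambda$ at tuples of partitions.

Let $S(Q)$ be the subalgebra generated by
$$M_n(f)=\sum_{J(B)=n}f(x_B)\,\kappa_B\,\eta^{1_B},\tag{3.1}$$
where $n\in\mathbb N^I$ and $f$ is a color-symmetric polynomial. It is graded by the charge $n$ and by the degree with $\deg x_a=1$ and $\deg\eta_a=C_{ii}/2$. In this grading $\kappa_B\eta^{1_B}$ has degree $\frac12(n,n)$.

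This is the commutative version of the positive limit zastava algebra of [9], which is identified with the loop-nilpotent CoHA in [9, 10]. The two lemmas below are close to results of those papers. We prove them directly in the form we need.

Setting $\eta_a=\eta_a^\pm$ for $a\in[v]$ and $\eta_a=0$ otherwise defines ring homomorphisms
$$\phi^\pm:S(Q)\to\mathcal A .$$
Indeed, a minuscule charge has no lower terms in (2.1). So $\phi^\pm M_n(f)$ is a minuscule monopole operator if $n\le v$, and is zero otherwise.

Let $\Lambda_\lambda$ be the ring of polynomials in the $x_a$ with $\lambda_a>0$ that are invariant under the stabilizer of $\lambda$. Give $S(Q)$ the norm filtration.

**Lemma 1.** *The map $F\mapsto(F_\lambda/\kappa_\lambda)$ is an isomorphism $\operatorname{gr}_RS(Q)\cong\bigoplus_{\|\lambda\|^2=R}\Lambda_\lambda$. The summand $\Lambda_\lambda$ is spanned by the classes of the products $\prod_jM_{\lambda'_j}(f_j)$.*

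*Proof.* The map is injective by definition. To see that its values are polynomials, take $F$ of charge $n$ in the $R$-th step of the filtration. Apply $\phi^+$ for a theory with ranks at least $n$, and expand the result in the operators $V_m$. Applying (L) to a charge of largest norm shows that only $\|m\|^2\le R$ occurs. Applying it to $\lambda$ with $\|\lambda\|^2=R$ shows that $F_\lambda/\kappa_\lambda$ is a polynomial. It involves only the required variables and has the required symmetry.

The monomials in $\prod_jM_{\lambda_j'}(f_j)$ have exponents $\nu=\sum_j1_{B_j}$ with $J(B_j)=\lambda'_j$. Thus
$$\|\nu\|^2=\sum_{j,l}|B_j\cap B_l|\le\|\lambda\|^2,$$
with equality exactly when $B_1\supset B_2\supset\cdots$. The class of the product therefore lies in $\Lambda_\lambda$ and equals $\prod_jf_j(x_{B_j(\lambda)})$. These products span $\Lambda_\lambda$, because a power sum over $B_j\setminus B_{j+1}$ is a difference of power sums over $B_j$ and $B_{j+1}$. ∎

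In particular $\operatorname{ch}S(Q)=\mathcal H_0(\xi)$, as in [9].

### 3.2 Algebraic independence

**Lemma 2.** *$S(Q)$ is a polynomial ring on homogeneous generators.*

*Proof.* Let $\mathfrak m$ be the ideal spanned by the components of nonzero charge, and let $U_Q$ be a graded complement of $\mathfrak m^2$ in $\mathfrak m$. Induction on $|n|$ shows that $U_Q$ generates. It remains to prove that $\operatorname{Sym}^rU_Q\to\mathfrak m^r/\mathfrak m^{r+1}$ is injective for each $r\geq1$. We adapt the classical argument for Hopf algebras [21].

Divide the indices of each color into $r$ infinite clusters. Replace $x_a$ by $x_a+j\sigma$ in the $j$-th cluster and expand at $\sigma=\infty$. In (3.1), the factors of $\kappa_B$ within a cluster are unchanged. The factors between clusters, and $f$, expand with coefficients that are polynomial and color-symmetric in each cluster. We obtain a ring homomorphism
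$$\delta:S(Q)\to S(Q)^{\otimes r}((\sigma^{-1})).$$
For $F\in\mathfrak m$,
$$\delta(F)=\sum_j(\tau_{j\sigma}F)^{(j)}+\big(\text{terms with nonzero charge in at least two factors}\big).$$
Here $\tau_\sigma$ translates all $x_a$ by $\sigma$, and the superscript indicates the tensor factor. The element $\tau_\sigma F$ is polynomial in $\sigma$.

Reduce each tensor factor modulo $\mathfrak m^2$ and project onto $(\mathfrak m/\mathfrak m^2)^{\otimes r}$. The resulting map kills $\mathfrak m^{r+1}$. It sends a product $F_1\cdots F_r$ of elements of $\mathfrak m$ to
$$\sum_{g\in\mathfrak S_r}\ \bigotimes_{j=1}^r\overline{\tau_{j\sigma}F_{g(j)}} .$$
The coefficient of $\sigma^0$ is the symmetrization of $\bar F_1\otimes\cdots\otimes\bar F_r$. Symmetrization is injective on $\operatorname{Sym}^r(\mathfrak m/\mathfrak m^2)$, which proves the claim. ∎

### 3.3 The map to the Coulomb branch algebra

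Let $S^\pm$ be two copies of $S(Q)$. In them, an element of charge $n$ has topological charge $\pm n$ and height $|n|$, and its degree is increased by $\frac12\mu\cdot n$. Let $S^0=\mathbb C[c_{i,r}:i\in I,\ r\ge1]$, where $c_{i,r}$ has degree $r$, charge zero and height zero. Put
$$S=S^+\otimes S^0\otimes S^-,\qquad A_i(y)=y^{v_i}\Big(1+\sum_{r\ge1}c_{i,r}y^{-r}\Big).$$
By Lemma 2 and (2.4), $S$ is a polynomial ring whose generators have the character (1.3).

Define $\phi:S\to\mathcal A$ by $\phi^\pm$ on $S^\pm$ and by $A_i(y)\mapsto\prod_{r\le v_i}(y-x_{(i,r)})$. By (2.2) it preserves both charges. It does not raise the height, so it induces $\bar\phi:S\to\bar{\mathcal A}$.

Concretely, an element of $S$ is a formal sum over pairs $(\nu^+,\nu^-)$, with a separate set of variables for each copy. The map $\bar\phi$ keeps the terms in which $\nu^+$ and $\nu^-$ have disjoint supports inside $[v]$. It then identifies the two sets of variables and specializes $A_i(y)$.

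## 4 Relations and construction of the monopole formula

### 4.1 Modules of relations

Fix $k\in\mathbb N^I$ and introduce variables $y_{i,l}$ of degree one, for $1\le l\le k_i$. In this section $B$ is a finite set of indices for the quiver $Q\sqcup Q$, whose vertices are denoted $i^\pm$. Put
$$p_{i,B}(y)=\prod_{a\in B\text{ of color }i^+\text{ or }i^-}(y-x_a),\qquad \Pi_{k,B}=\prod_{i}\prod_{l=1}^{k_i}p_{i,B}(y_{i,l}).$$
Let $T_k$ be the module over $S^+\otimes S^-=S(Q\sqcup Q)$ generated by the formal sums
$$\sum_{J(B)=(n^+,n^-)}\frac{f(x_B,y)}{\Pi_{k,B}}\,\kappa_B\,\eta^{1_B},\tag{4.1}$$
where $f$ is a polynomial that is color-symmetric in $x_B$. For $\lambda=(\lambda^+,\lambda^-)$ we write $p_{i,\lambda}$ and $\Pi_{k,\lambda}$ for the polynomials attached to its support.

**Lemma 3.** *The module $T_k$ is free over $S^+\otimes S^-$. For the norm filtration, $F\mapsto(F_\lambda\Pi_{k,\lambda}/\kappa_\lambda)$ is an isomorphism*
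$$\operatorname{gr}_RT_k\cong\bigoplus_{\|\lambda\|^2=R}\Lambda_\lambda[y].$$

*Proof.* We use Crawley-Boevey's device of replacing a framing by extra vertices [15]. Mozgovoy [14] used it in a similar way to derive Hausel's formula from Hua's.

Let $\widetilde Q$ be $Q\sqcup Q$ with a new vertex $(i,l)$ for each variable $y_{i,l}$. Each new vertex receives one arrow from $i^+$ and one from $i^-$. Consider the part of $S(\widetilde Q)$ of charge one at every new vertex. By symmetry, an element of it is determined by the coefficient of the product of the first $\eta$ variables at the new vertices. Call the corresponding scalars $y_{i,l}$.

The new arrows contribute exactly $\Pi_{k,B}^{-1}$ to $\kappa$. In the spanning products of Lemma 1, all new vertices occur in the first factor, which is therefore of the form (4.1). So this part of $S(\widetilde Q)$ is $T_k$, and Lemma 1 for $\widetilde Q$ gives its associated graded.

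By Lemma 2, $S(\widetilde Q)$ is a polynomial ring. The generators of charge zero at all new vertices generate $S(Q\sqcup Q)$. The monomials in the other generators that have charge one at each new vertex form a basis of $T_k$ over this subring. ∎

Let $T_k^{\rm sgn}$ consist of the elements antisymmetric in $y_{i,1},\dots,y_{i,k_i}$ for every $i$. It is a graded direct summand of a free module. It is therefore free, by Nakayama's lemma for the height grading. Define
$$K_k=S^0\otimes T_k^{\rm sgn}=S\otimes E_k,$$
where $E_k$ is the span of a homogeneous basis. We raise all degrees in $K_k$ by $k\cdot v+|k|$. Note that $K_0=S$.

Antisymmetric polynomials in the $y$'s have character $t^{\frac12\sum_i k_i(k_i-1)}/(t)_k$. The factor $\Pi_{k,\lambda}^{-1}$ supplies the term $-k\cdot\lambda_1'$ in the exponent of $\mathcal H_k$, once for each copy of $Q$. Lemma 3 thus gives
$$\operatorname{ch}K_k=\operatorname{ch}S^0\cdot\frac{t^{\,k\cdot v+\frac12\sum_ik_i(k_i+1)}}{(t)_k}\,\mathcal H_k(\xi^+)\mathcal H_k(\xi^-).\tag{4.2}$$
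Dividing by $\operatorname{ch}S=\operatorname{ch}S^0\cdot\mathcal H_0(\xi^+)\mathcal H_0(\xi^-)$ and using (2.4) proves (1.4).

### 4.2 The residue complex

For $k_i>0$ define
$$\partial_iF=\big[y_{i,1}^{-1}\big]\ A_i(y_{i,1})\,F .\tag{4.3}$$
That is, expand every coefficient at $y_{i,1}=\infty$, extract the coefficient of $y_{i,1}^{-1}$, and renumber the remaining variables. Put $\partial_i=0$ if $k_i=0$.

This operation is $S$-linear. It sends (4.1) to a finite $S^0$-combination of sums of the same form for $k-\mathbf e_i$, where $\mathbf e_i$ is the $i$-th unit vector. So it maps $K_k$ to $K_{k-\mathbf e_i}$. With our degree shifts, it preserves both charges and the height.

There are no poles between different $y$'s, so extractions in different variables commute. Thus $\partial_i\partial_j=\partial_j\partial_i$, and antisymmetry gives $\partial_i^2=0$. After ordering $I$, the operator
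$$\partial=\sum_i(-1)^{\sum_{j<i}k_j}\partial_i$$
makes $K=\bigoplus_kK_k$ a complex, with $K_k$ in homological degree $|k|$.

**Proposition 4.** *The complex $K$, augmented by $\bar\phi$, is a free resolution of $\bar{\mathcal A}$ over $S$.*

*Proof.* We first check that $\bar\phi\,\partial=0$. Apply $\bar\phi\,\partial_i$ to a generator (4.1) of $K_{\mathbf e_i}$. Only sets $B$ whose two halves are disjoint subsets of $[v]$ survive. For such $B$, the polynomial $p_{i,B}(y)$ divides $\prod_{r\le v_i}(y-x_{(i,r)})$. The function being expanded is then a polynomial in $y$, and its $y^{-1}$ coefficient vanishes.

Both $\partial$ and $\bar\phi$ act coefficient by coefficient, so they preserve the norm filtration. This filtration is finite in each height. It therefore suffices to prove exactness of the associated graded complex.

By Lemma 3, $\operatorname{gr}K$ is a direct sum of complexes labeled by $\lambda=(\lambda^+,\lambda^-)$. Identify antisymmetric polynomials with exterior powers. The summand labeled by $\lambda$ becomes
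$$S^0\otimes\Lambda_\lambda\otimes{\textstyle\bigwedge}^\bullet\Big(\bigoplus_i\mathbb C[y_i]\Big),$$
with the Koszul differential determined by
$$y_i^{\,j}\longmapsto[y^{-1}]\ \frac{y^jA_i(y)}{p_{i,\lambda}(y)},\qquad j\ge0 .$$

Let $\ell_i=\deg p_{i,\lambda}$, which is the total number of parts of $\lambda_i^+$ and $\lambda_i^-$. Write
$$\frac{A_i(y)}{p_{i,\lambda}(y)}=y^{v_i-\ell_i}\sum_{r\ge0}\tilde c_{i,r}\,y^{-r},\qquad\tilde c_{i,0}=1,$$
and set $\tilde c_{i,r}=0$ for $r<0$. The passage from $c$ to $\tilde c$ is unitriangular over $\Lambda_\lambda$. Hence $S^0\otimes\Lambda_\lambda$ is the polynomial ring over $\Lambda_\lambda$ on the $\tilde c_{i,r}$ with $r\ge1$. Our summand is the Koszul complex on the elements
$$\tilde c_{i,r},\qquad r>v_i-\ell_i .$$
There are two cases.

- Suppose $\ell_i>v_i$ for some $i$. Then $\tilde c_{i,0}=1$ is one of these elements, so the summand is exact. No magnetic charge of the theory has positive and negative parts of shape $\lambda$.

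- Suppose $\ell_i\le v_i$ for all $i$. Then the elements are distinct polynomial variables. The only homology is in degree zero and equals $\Lambda_\lambda[\tilde c_{i,r}:1\le r\le v_i-\ell_i]$. There is exactly one dominant $m$ with parts of shape $\lambda$. The map $\bar\phi$ identifies $\Lambda_\lambda$ with the invariant polynomials in the $x_a$ with $m_a\ne0$. It sends $A_i/p_{i,\lambda}$ to $\prod(y-x_a)$, taken over the indices of color $i$ with $m_a=0$. The surviving $\tilde c_{i,r}$ become, up to sign, the elementary symmetric polynomials in these variables. So the homology maps isomorphically onto $\mathbb C[x]^{W_m}$.

Every dominant $m$ arises exactly once in the second case. Comparison with (2.3) finishes the proof. ∎

The part of $K$ with $n^-=0$ resolves the zastava algebra $\bigoplus_{m\ge0}\operatorname{im}V_m$ over $S^+\otimes S^0$, with the explicit differential (4.3). At the classical level, this extends the description of the kernel in [9] to all syzygies.

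### 4.3 Matching the monopole formula

Regard $\mathcal A$ as an $S$-module filtered by height. Since $S$ is graded by height, it is its own associated graded. Proposition 4 and the lifting lemma of appendix A give the exact sequence (1.2). Its differential is $\partial$ plus terms that lower the height.

In a fixed height $h$, the degrees in $K_k$ are at least $\frac12\sum_ik_i(k_i+1)-h|k|$ minus a constant independent of $k$. Only finitely many $k$ therefore contribute to each coefficient of the Euler characteristic of $K$. Since $\operatorname{ch}\bar{\mathcal A}=H(t,z,s)$, this gives (1.5) and completes the proof of the Theorem. ∎

### 4.4 Dynkin quivers: minimal syzygies and quantization

Let $Q$ be of type $ADE$ and let $\mu\ge0$. Then $\mathsf a_\alpha=1$ for positive roots and $\mathsf a_\alpha=0$ otherwise. The space $U$ is finite-dimensional in each degree and lies in positive degrees. Define
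$$D_k=\sum_n\dim H^*(\mathfrak M(n,k)),\qquad \delta_p=\min_{|k|=p}\Big(k\cdot v+\tfrac12\sum_ik_i(k_i+1)-k\cdot C^{-1}k\Big).$$
The number $D_k$ is finite, because $d(n,k)\ge0$ for only finitely many $n$. It does not depend on $v$ or $w$.

Let $\beta_{p,j}$ be the graded Betti numbers of $\mathcal A$ over the polynomial ring on a minimal set of generators. Thus $\beta_{1,j}$ counts the minimal relations of degree $j$.

**Corollary 5.**

*(a) For $p\geq1$ we have $\beta_{p,j}=0$ if $j<\delta_p$. Otherwise*
$$\beta_{p,j}\le(1+j-\delta_p)^{p-1}\sum_{|k|=p}D_k^2 .$$
*In particular, the number of minimal relations of any one degree is bounded independently of the ranks and flavors.*

*(b) In degrees below $\delta_2$, the space $E^{(1)}$ maps isomorphically onto a minimal generating space of $\ker\phi$.*

*(c) Let $Y_\mu$ be the shifted Yangian, and let $\mathcal A_{\hbar=1}$ be the quantized Coulomb branch algebra with any masses. Then $\mathcal A_{\hbar=1}$ has a resolution by the filtered free left $Y_\mu$-modules $Y_\mu\otimes E^{(p)}$.*

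*Proof.* Split $U=U'\oplus U''$, where $U''$ is the kernel of the map to the indecomposables of $\mathcal A$. Then $\operatorname{Sym}U'$ is a minimal polynomial ring surjecting onto $\mathcal A$. From each homogeneous basis element of $U''$, subtract a homogeneous element of $\operatorname{Sym}U'$ with the same image. After this change of variables,
$$S=\operatorname{Sym}U'\otimes\operatorname{Sym}U'',\qquad\phi(U'')=0 .\tag{4.4}$$
Consequently
$$\operatorname{Tor}^S(\mathcal A,\mathbb C)=\operatorname{Tor}^{\operatorname{Sym}U'}(\mathcal A,\mathbb C)\otimes{\textstyle\bigwedge}^\bullet U''.$$
By (1.2), $\beta_{p,j}$ is at most the dimension of $E^{(p)}$ in degree $j$.

Completing the square gives $2d(n,k)\le k\cdot C^{-1}k$. For $|k|=p$, the character (1.4) is therefore $1/(t)_k$ times a sum of $D_k^2$ monomials, each of degree at least $\delta_p$. The coefficient of $t^r$ in $1/(t)_k$ is at most $(r+1)^{p-1}$. This proves (a).

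Tensoring (1.2) with $\mathbb C$ identifies the minimal generators of $\ker\phi$ with the cokernel of a map $E^{(2)}\to E^{(1)}$. The source vanishes in degrees below $\delta_2$, which proves (b).

For (c) we use two published facts. The ring $\operatorname{gr}Y_\mu$ is polynomial, with generators of degree $r+\frac12\mu\cdot\alpha$ for each charge $\pm\alpha$ and of degree $r$ for each node, where $\alpha$ is a positive root and $r\ge1$ [20]. There is also a filtered homomorphism $Y_\mu\to\mathcal A_{\hbar=1}$ whose associated graded surjects onto $\mathcal A$ [6, App. B].

The generators of $\operatorname{gr}Y_\mu$ have the character (1.3) at $s=1$. Applying (4.4) to both presentations of $\mathcal A$ gives a graded isomorphism $\operatorname{gr}Y_\mu\cong S$ compatible with the maps to $\mathcal A$. Each $E^{(p)}$ is bounded below in degree, so the lifting lemma applies to (1.2). ∎

### 4.5 Examples

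#### 4.5.1 The quiver $[U(w)]-(U(v))$

The varieties $\mathfrak M(n,k)$ are cotangent bundles of Grassmannians. Hence $\mathcal P_k(\xi)=\sum_n\binom kn_{t^{-1}}\xi^n$ is a Rogers–Szegő polynomial. The $q$-Mehler formula [24] evaluates the alternating sum in (1.5):
$$H=\operatorname{PE}\left[\frac{t}{1-t}\Big(1+\xi^++\xi^--t^v(1+\xi^+)(1+\xi^-)+t^{2v}\xi^+\xi^-\Big)\right].$$
For $v=2$, $w=4$ and $s=1$ the argument of PE is $(t+t^2)(1+z+z^{-1})-t^3-t^4$. This is the first example of [1].

#### 4.5.2 The theories $T_\rho(SU(N))$

Let $\rho=(L_1,\dots,L_{d+1})$, so that $\mu_a=L_a-L_{a+1}$ and $v_d=L_{d+1}$. For the framing $\mathbf e_d$ the non-empty quiver varieties are points, and $\mathcal P_{\mathbf e_d}=\sum_{a=1}^{d+1}\xi_a\cdots\xi_d$. Put $X_a=z_a\cdots z_d$, with $X_{d+1}=1$. At $s=1$,
$$\operatorname{ch}U-\operatorname{ch}E_{\mathbf e_d}=\sum_{a\ne b}\frac{X_a}{X_b}\sum_{r=1}^{\min(L_a,L_b)}t^{\,r+|L_a-L_b|/2}+\sum_{a=2}^{d+1}\sum_{r=1}^{L_a}t^r-\sum_{r>L_1}t^r .$$
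The positive terms are exactly the fugacities of the boundary-adapted generators of [1]. The negative terms with $r\le N$ are those of its Casimir relations. So the level cutoffs and the Casimir degrees of [1] both appear in a single summand of $E^{(1)}$.

For $d=1$, the terms with $r>N$ cancel against the last term in section 4.5.1. For $d>1$ we do not resum the remaining series, since the product form is known [3].

#### 4.5.3 A tree quiver of type $D_4$

Take rank $2N$ and $N$ flavors at the central node, and rank $N$ at each outer node, with $N\ge3$. Then $\mu=0$, and $S$ has 28 generators in every positive degree.

The three outer framings give the three eight-dimensional representations, so together they contribute
$$\frac{t^{N+1}}{1-t}\sum_{\mathbf 8\in\{\mathbf 8_v,\mathbf 8_s,\mathbf 8_c\}}\chi_{\mathbf 8}(z)\chi_{\mathbf 8}(z^{-1})$$
to $\operatorname{ch}E^{(1)}$ at $s=1$. The central framing contributes only in degrees at least $2N-1$, and $\delta_2=2N-1$. By Corollary 5(b), $\ker\phi$ vanishes up to degree $N$. It has exactly $192$ minimal generators in each degree from $N+1$ to $2N-2$.

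## 5 Discussion

For $T_\rho(SU(N))$, the denominator and numerator of the monopole formula count generators and relations [1]. For an arbitrary quiver, the denominator still counts the generators of a polynomial ring, and the numerator is the Euler characteristic of the syzygies in (1.2). Finite rank enters through one condition: the positively and negatively charged scalars must be distinct roots of $A_i(y)$. The residue complex is the Koszul complex of that condition.

Several questions remain open.

- The terms of the differential that lower the height are not given in closed form. A formula for them would allow the minimal resolution to be computed from the spaces $E_k$.
- We identified $E_k$ only through its character. For Dynkin quivers, (1.4) resembles the Peter–Weyl theorem for current groups [23], which suggests a description by pairs of Weyl modules.
- We quantized the resolution only for good Dynkin quivers. In general, the shifted double of [10] is the natural replacement for $Y_\mu$.

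## A Lifting a resolution

The following lemma is standard [22, §7.6].

**Lemma.** *Let $Y$ be a filtered algebra and $M$ a filtered left module, both with increasing exhaustive filtrations that are bounded below. Suppose $\operatorname{gr}M$ has a graded free resolution $\operatorname{gr}Y\otimes E^{(\bullet)}$, with each $E^{(p)}$ bounded below. Then this resolution is the associated graded of a resolution $Y\otimes E^{(\bullet)}$ of $M$. The lift can be chosen to preserve any additional grading compatible with the data.*

*Proof.* Lift to $M$ the images of a homogeneous basis of $E^{(0)}$. This defines a filtered map $\epsilon:Y\otimes E^{(0)}\to M$ whose associated graded is surjective. By induction on the filtration degree, $\epsilon$ is surjective on every step of the filtration.

Give $M_1=\ker\epsilon$ the induced filtration. Suppose $x$ lies in step $h$ and $\epsilon(x)$ lies in the preceding step. Choose $x'$ in the preceding step with $\epsilon(x')=\epsilon(x)$. Then $x-x'$ lies in $M_1$ and has the same class as $x$. Hence $\operatorname{gr}M_1=\ker(\operatorname{gr}\epsilon)$.

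This kernel is resolved by the terms with $p\ge1$, so we may repeat the construction with $M_1$ in place of $M$. Choosing homogeneous lifts at each stage preserves the additional gradings. ∎

## References

[1] T. Chen, *Constructing the monopole formula for A-type good quivers via quiver Yangians*, arXiv:2609.06711.

[2] S. Cremonesi, A. Hanany, A. Zaffaroni, *Monopole operators and Hilbert series of Coulomb branches of 3d N=4 gauge theories*, JHEP 01 (2014) 005.

[3] S. Cremonesi, A. Hanany, N. Mekareeya, A. Zaffaroni, *Coulomb branch Hilbert series and Hall–Littlewood polynomials*, JHEP 09 (2014) 178.

[4] M. Bullimore, T. Dimofte, D. Gaiotto, *The Coulomb branch of 3d N=4 theories*, arXiv:1503.04817.

[5] A. Braverman, M. Finkelberg, H. Nakajima, *Towards a mathematical definition of Coulomb branches of 3-dimensional N=4 gauge theories, II*, arXiv:1601.03586.

[6] A. Braverman, M. Finkelberg, H. Nakajima, *Coulomb branches of 3d N=4 quiver gauge theories and slices in the affine Grassmannian*, with appendices joint with J. Kamnitzer, R. Kodera, B. Webster and A. Weekes, arXiv:1604.03625.

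[7] T. Chen, W. Li, *Quiver Yangians as Coulomb branch algebras*, arXiv:2502.01323.

[8] A. Weekes, *Generators for Coulomb branches of quiver gauge theories*, arXiv:1903.07734.

[9] D. Muthiah, A. Weekes, *Coulomb branches, quantized zastavas, Kac polynomials, and shuffle algebras*, arXiv:2607.24711.

[10] S. Jindal, A. Neguţ, *The loop-nilpotent cohomological Hall algebra*, arXiv:2607.23544.

[11] M. Besson, J. Hong, H. Yu, *Tangent spaces of spherical Schubert varieties and counterexamples to the reducedness conjecture*, arXiv:2603.17273; *Nonreduced Finkelberg–Mirković Schubert schemes*, arXiv:2611.27130.

[12] J. Hua, *Counting representations of quivers over finite fields*, J. Algebra 226 (2000) 1011.

[13] T. Hausel, *Betti numbers of holomorphic symplectic quotients via arithmetic Fourier transform*, arXiv:math/0511163.

[14] S. Mozgovoy, *Fermionic forms and quiver varieties*, arXiv:math/0610084.

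[15] W. Crawley-Boevey, *Geometry of the moment map for representations of quivers*, Compositio Math. 126 (2001) 257.

[16] D. Gaiotto, J. H. Lee, *The giant graviton expansion*, arXiv:2109.02545.

[17] H. Hayashi, T. Nosaka, T. Okazaki, *M2-M5 giant graviton expansions*, arXiv:2409.13239.

[18] J. H. Lee, *Trace relations and open string vacua*, arXiv:2312.00242.

[19] K. Budzik, D. Gaiotto, *Geometric quantization of the giant graviton master moduli space*, arXiv:2611.18539.

[20] M. Finkelberg, J. Kamnitzer, K. Pham, L. Rybnikov, A. Weekes, *Comultiplication for shifted Yangians and quantum open Toda lattice*, Adv. Math. 327 (2018) 349.

[21] J. Milnor, J. Moore, *On the structure of Hopf algebras*, Ann. of Math. 81 (1965) 211.

[22] J. C. McConnell, J. C. Robson, *Noncommutative Noetherian Rings*, AMS, 2001.

[23] E. Feigin, A. Khoroshkin, I. Makedonskyi, *Peter–Weyl, Howe and Schur–Weyl theorems for current groups*, arXiv:1906.03290.

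[24] L. Carlitz, *Some polynomials related to theta functions*, Ann. Mat. Pura Appl. 41 (1956) 359.
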